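\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\eF}{e_{\F}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{Local regularity for quadratic phases and the uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
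\maketitle

\begin{abstract}
The quadratic uncertainty principle is the conjecture that the AND of $n$ variables is not a linear combination of fewer than exponentially many quadratic phases. Regularity lemmas for polynomials prove statements of this kind by making all the phases nearly orthogonal, at a very large cost. We give a way to control a sum of quadratic phases without regularizing it. Each phase is placed in the range of a projection, and any two of these projections either commute or are nearly orthogonal.

\medskip
We use this to prove the conjectured exponential bound under a local hypothesis. Suppose that $s$ quadratic polynomials over $\F_p$ have growth exponent less than $2$ in the rank metric, at distances of order $\log_p s$. Then every linear combination $f$ of their phases satisfies $\norm f_\infty\le (ps)^{O(1)}\norm f_2$. The coefficients are arbitrary, and the polynomials may form long chains of highly correlated phases that no small family of balls covers. Any growth exponent is allowed if nearby polynomials differ through sufficiently few linear forms.

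\medskip
With no hypothesis on the polynomials, the method gives a lower bound of $\Omega(n^2/\log^2 n)$ over every prime field. We do not prove the conjecture in general.
\end{abstract}

\section{Introduction}

A nonzero combination of $s$ characters of $\F^n$, for a prime field $\F=\F_p$, is nonzero on at least a $1/s$ fraction of the space \cite{DS89}. This uncertainty principle follows from the inequality $\norm f_\infty\le\sqrt s\,\norm f_2$, which holds because characters are orthogonal. Higher-order Fourier analysis replaces characters by phases $\eF(Q)=e^{2\pi iQ/p}$ of low-degree polynomials, and orthogonality is lost.

The usual remedy is regularity. The lemmas of Green and Tao \cite{GT09} and of Kaufman and Lovett \cite{KL08} refine a collection of polynomials until all its linear combinations have nearly orthogonal phases. Bhattacharyya, Hatami and Tulsiani \cite{BHT13} made this refinement algorithmic, and used the resulting expansions $f=\sum_i c_i\eF(Q_i)$ to decode Reed--Muller codes. Refinement increases the number of terms enormously, so it says little once the original number of terms grows with $n$. In that range, the following question is open already for degree two.

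\begin{quote}
If $Q_1,\dots,Q_s$ are quadratic and $\sum_{i=1}^s c_i\,\eF(Q_i)$ is nonzero at exactly one point of $\F^n$, must $s$ be exponential in $n$?
\end{quote}

For $p=2$ such a function is, up to translation and scaling, the AND function. The conjectured positive answer is the \emph{quadratic uncertainty principle}; see \cite{FHH14,Wil18}. It is the analogue in characteristic zero of the degree-two case of the Constant Degree Hypothesis of Barrington, Straubing and Th\'erien \cite{BST90}, which is also open \cite{KS26}.

There has been recent progress on the related problem of stabilizer rank. Sinha and Lovitz \cite{SL26} bound stabilizer extent in terms of stabilizer rank, and obtain lower bounds of order $n^2/\log n$. Liu and Zhou \cite{LZ26} prove that magic states have exponential stabilizer rank. The latter result does not apply to the question above, since a point mass is itself a stabilizer state.

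\paragraph{An exponential bound for factors of low growth.}
The natural distance between two quadratic polynomials is the rank of the bilinear form associated with their difference. Phases at distance $r$ have correlation at most $p^{-r/2}$. Throughout the paper we write
\[
K=\lceil 2\log_p(2s)\rceil,\qquad\text{so that}\qquad p^{-K}\le\frac1{4s^2}\quad\text{and}\quad p^K\le(ps)^3 .
\]
If all the distances are at least $K$, the phases are nearly orthogonal and the question is easy. It is also easy if all the distances are $O(K)$, since the sum is then one phase times a function with few Fourier coefficients. The difficulty lies in between. Nearby phases can form long chains, and the coefficients can grow exponentially along a chain while the sum stays small.

Our main result treats chains of any length, provided that they do not spread out too quickly at scale $K$. We call $\cF=\{Q_1,\dots,Q_s\}$ a quadratic factor, and write $V(\cF)$ for the complex span of its phases. We say that $\cF$ has \emph{$(A,a)$-growth up to $D$} if, whenever $K\le r\le R\le D$, every ball of radius $R$ in $\cF$ can be covered by at most $A(R/r)^a$ balls of radius $r$.

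\begin{theorem}\label{thm:growth}
For every $a<2$ and $A\ge1$ there is a constant $C=C(a,A)$ such that the following holds for all $p$, $n$ and $s$. If a quadratic factor $\cF$ of size $s$ has $(A,a)$-growth up to $CK$, then every $f\in V(\cF)$ satisfies
\[
\norm f_\infty\le(ps)^{C}\norm f_2 .
\]
In particular, a nonzero $f\in V(\cF)$ is nonzero on at least a $(ps)^{-2C}$ fraction of $\F^n$. If $f$ is nonzero at exactly one point, then $s\ge p^{\,n/(2C)-1}$.
\end{theorem}

Nothing is assumed about the coefficients, about the linear parts of the polynomials, or about distances outside the range $[K,CK]$. A ball of radius $K$ may contain any number of the polynomials, and the number of well-separated clusters may be exponential in $n$.

The exponent $2$ can be exceeded when the differences between nearby polynomials involve few linear forms. We say that $\cF$ has \emph{$(A,b)$-span up to $D$} if the following holds whenever $K\le r\le D$. For every $i$ there is a subspace $W$ of codimension at most $AK(r/K)^b$ such that, for every $Q_j$ within distance $r$ of $Q_i$, the bilinear form associated with $Q_j-Q_i$ has rank at most $2K$ on $W\times\F^n$.

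\begin{theorem}\label{thm:span}
Let $A,a,b\ge1$ with $\frac1a+\frac1b>1$. There is a constant $C=C(a,b,A)$ such that the conclusions of Theorem~\ref{thm:growth} hold for every quadratic factor with $(A,a)$-growth and $(A,b)$-span up to $CK$.
\end{theorem}

The case $b=1$ allows every growth exponent. It covers perturbed grids of any fixed dimension (Example~\ref{ex:grid}). Both theorems follow from Theorem~\ref{thm:local}, which applies to every factor that is \emph{locally regular} in the sense of Section~\ref{sec:notions}.

\paragraph{Arbitrary factors.}
The same method gives a weaker bound with no local hypothesis.

\begin{theorem}\label{thm:global}
Suppose that a quadratic factor $\cF$ of size $s$ is covered by $m$ balls of radius $\rho$, where $\rho\ge0$ is an integer. Then every $f\in V(\cF)$ satisfies
\[
\norm f_\infty^2\le p^{\lceil4(2\rho+K)\sqrt m\,\rceil}\norm f_2^2 .
\]
\end{theorem}

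Taking $m=s$ and $\rho=0$ shows that a point mass needs $\Omega(n^2/\log^2n)$ quadratic phases over every prime field. For $p=2$, nearly quadratic bounds with a better logarithmic factor are due to Sinha and Lovitz \cite{SL26}, and we claim no novelty in that case.

\medskip
These results fall short of the full conjecture. We obtain no superquadratic bound for unrestricted factors, and we treat neither higher degrees nor coefficients in positive characteristic. The contribution is the conjectured exponential bound under a local hypothesis, together with the method that proves it.

\subsubsection*{Proof Overview}
The phase $\eF(Q)$ is fixed by a twisted translation in every direction. Averaging these translations over a subspace $H$ gives a projection that fixes $\eF(Q)$ and has small overlap with a point mass. If the sum of $s$ such projections has a spectral gap, then a point mass is far from the span of their ranges. This conclusion does not refer to the coefficients of $f$, so cancellation among them does no harm.

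The projections of two nearby phases cannot be nearly orthogonal, but they can be made to commute. An inequality familiar from the study of quantum spin chains \cite{Kna88,FNW92} gives a gap whenever every pair either commutes or is nearly orthogonal. For our projections this is a condition in linear algebra: a certain bilinear form must have rank $0$ or rank at least $K$.

To arrange this, we group the polynomials into \emph{charts}. The polynomials in one chart essentially agree in most directions, and can share one subspace. We require the subspaces of neighboring charts to give commuting projections, and choose uniformly among \emph{all} configurations with this property. Given the other choices, the subspaces of two charts that are not neighbors are then independent and subject to few linear constraints. They therefore give nearly orthogonal projections with high probability.

\subsection{Definitions}

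We write $\norm f_2^2=\E_{x\in\F^n}|f(x)|^2$. The rank of a bilinear form $D$ on $U\times U'$ is the rank of its restriction to that product. Replacing $U$ or $U'$ by a subspace of codimension $c$ lowers this rank by at most $c$.

\begin{dfn}[Polar forms]
A quadratic polynomial is a polynomial $Q:\F^n\to\F$ of degree at most $2$. Its \emph{polar form} is the symmetric bilinear form
\[
B_Q(h,h')=Q(x+h+h')-Q(x+h)-Q(x+h')+Q(x),
\]
which does not depend on $x$.
\end{dfn}

\begin{dfn}[Quadratic factors]
A \emph{quadratic factor} of size $s$ is a list $\cF=\{Q_1,\dots,Q_s\}$ of quadratic polynomials. We set $\dist(Q_i,Q_j)=\rank(B_{Q_i}-B_{Q_j})$, which is a pseudometric. A \emph{ball} of radius $r$ in $\cF$ consists of all the members of $\cF$ within distance $r$ of a given member.
\end{dfn}

\section{Projections attached to quadratic phases}\label{sec:proj}

In this section, operators act on functions $\F^N\to\C$ with the inner product $\ip{f,g}=\sum_yf(y)\overline{g(y)}$. For a quadratic polynomial $Q$, a vector $h$ and a subspace $H$, define
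\[
T^Q_hf(y)=\eF\big(Q(y)-Q(y+h)\big)\,f(y+h),\qquad \Pi_{Q,H}=\E_{h\in H}T_h^Q .
\]
The operator $T_h^Q$ is translation by $h$, conjugated by multiplication by $\eF(Q)$. Hence $T_h^Q$ is unitary, and $\Pi_{Q,H}$ is an orthogonal projection that fixes $\eF(Q)$. If $\delta_0$ is the indicator function of the origin, then
\begin{equation}\label{eq:delta}
\ip{\Pi_{Q,H}\delta_0,\delta_0}=p^{-\dim H}.
\end{equation}

The next lemma is a standard fact about Weyl operators.

\begin{lemma}[Angles]\label{lem:angle}
Let $r$ be the rank of $B_Q-B_{Q'}$ on $H\times H'$. Then $\norm{\Pi_{Q,H}\Pi_{Q',H'}}\le p^{-r/2}$. If $r=0$, the two projections commute.
\end{lemma}

\begin{proof}
Write $D=B_Q-B_{Q'}$, $\Pi=\Pi_{Q,H}$ and $\Pi'=\Pi_{Q',H'}$. Expanding both sides gives
\[
T_h^Q\,T_{h'}^{Q'}=\eF\big(D(h,h')\big)\,T_{h'}^{Q'}\,T_h^Q .
\]
This proves the second claim. Since $T^Q_h\Pi=\Pi$ for $h\in H$, it also gives
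\[
\Pi\,T_{h'}^{Q'}\,\Pi=\Big(\E_{h\in H}\eF\big(D(h,h')\big)\Big)\,T_{h'}^{Q'}\,\Pi .
\]
The average vanishes unless $D(\cdot,h')$ is zero on $H$, which happens for a $p^{-r}$ fraction of $h'\in H'$. Therefore $\norm{\Pi\Pi'}^2=\norm{\Pi\Pi'\Pi}\le p^{-r}$.
\end{proof}

The following argument, which squares a sum of projections, goes back to Knabe \cite{Kna88} and to Fannes, Nachtergaele and Werner \cite{FNW92}.

\begin{lemma}[Spectral gap]\label{lem:gap}
Let $\Pi_1,\dots,\Pi_s$ be orthogonal projections. Suppose that any two of them either commute or satisfy $\norm{\Pi_i\Pi_j}\le\frac1{2s}$. Let $P$ be the orthogonal projection onto the sum of their ranges. Then $P\preceq2\sum_i\Pi_i$.
\end{lemma}

\begin{proof}
Let $S=\sum_i\Pi_i$. This operator is positive semidefinite and has the same range as $P$. For any vector $v$,
\[
\ip{S^2v,v}=\sum_i\norm{\Pi_iv}^2+\sum_{i\ne j}\operatorname{Re}\ip{\Pi_iv,\Pi_jv}.
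\]
If $\Pi_i$ and $\Pi_j$ commute, their product is a projection, and the corresponding term is nonnegative. Otherwise the term is at least
\[
-\frac1{2s}\norm{\Pi_iv}\norm{\Pi_jv}\ge-\frac1{4s}\big(\norm{\Pi_iv}^2+\norm{\Pi_jv}^2\big).
\]
It follows that $S^2\succeq S/2$. Every nonzero eigenvalue of $S$ is therefore at least $1/2$, which is the claim.
\end{proof}

\begin{dfn}[Gapped systems]
A \emph{gapped system} for quadratic polynomials $Q_1,\dots,Q_s$ on $\F^N$ is a list of subspaces $H_1,\dots,H_s$, each of dimension at least $K$, with the following property. For all $i\ne j$, the rank of $B_{Q_i}-B_{Q_j}$ on $H_i\times H_j$ is either $0$ or at least $K$.
\end{dfn}

Whether a gapped system exists depends only on the polar forms.

\begin{lemma}\label{lem:point}
If $Q_1,\dots,Q_s$ have a gapped system, then every linear combination $f$ of their phases satisfies
\[
|f(0)|^2\le\sum_{y\ne0}|f(y)|^2 .
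\]
\end{lemma}

\begin{proof}
Let $\Pi_i=\Pi_{Q_i,H_i}$. Since $p^{-K/2}\le\frac1{2s}$, Lemma~\ref{lem:angle} shows that Lemma~\ref{lem:gap} applies. We have $Pf=f$. By the Cauchy--Schwarz inequality and \eqref{eq:delta},
\[
|f(0)|^2=|\ip{f,P\delta_0}|^2\le\ip{f,f}\ip{P\delta_0,\delta_0}\le\ip{f,f}\cdot2s\,p^{-K}\le\tfrac12\ip{f,f}.
\]
Rearranging gives the claim.
\end{proof}

We turn this into a bound independent of $n$ by restricting to a random subspace.

\begin{prop}\label{prop:restrict}
Let $\cF=\{Q_1,\dots,Q_s\}$ be a quadratic factor on $\F^n$, and let $L:\F^N\to\F^n$ be a uniformly random linear map. Suppose that $Q_1\circ L,\dots,Q_s\circ L$ have a gapped system with probability at least $\alpha>0$. Then every $f\in V(\cF)$ satisfies $\norm f_\infty^2\le\alpha^{-1}p^N\norm f_2^2$.
\end{prop}

\begin{proof}
Fix $x\in\F^n$. The polynomial $y\mapsto Q_i(x+Ly)$ has the same polar form as $Q_i\circ L$. By Lemma~\ref{lem:point}, with probability at least $\alpha$ we have
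\[
|f(x)|^2\le\sum_{y\ne0}|f(x+Ly)|^2 .
\]
For each $y\ne0$ the point $x+Ly$ is uniform in $\F^n$. The right side is nonnegative and has expectation at most $p^N\norm f_2^2$. Hence $\alpha|f(x)|^2\le p^N\norm f_2^2$.
\end{proof}

\section{Notions of Regularity}\label{sec:notions}

Regularity in the sense of \cite{GT09} asks, in particular, that the quadratic polynomials of a factor be far apart. We allow them to be close, and ask that they can be grouped so that each group is close to few others.

\subsection{Charts}

\begin{dfn}[Charts]
A \emph{chart} on $\F^n$ is a pair $(B,W)$, where $B$ is a symmetric bilinear form and $W$ is a subspace. A quadratic polynomial $Q$ is \emph{$\rho$-close} to the chart if $B_Q-B$ has rank at most $\rho$ on $W\times\F^n$. The \emph{separation} of two charts $(B,W)$ and $(B',W')$ is the rank of $B-B'$ on $W\times W'$.
\end{dfn}

To find a gapped system, it is enough to work with charts.

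\begin{lemma}\label{lem:charts}
Let $\rho\ge0$ be an integer and let $t=2\rho+K$. Let $(B_\beta,U_\beta)$ be a family of charts on $\F^N$, each with $\dim U_\beta\ge t$. Suppose that any two of them have separation $0$ or at least $t$. If each of $Q_1,\dots,Q_s$ is $\rho$-close to one of these charts, then $Q_1,\dots,Q_s$ have a gapped system.
\end{lemma}

\begin{proof}
Assign each $Q_i$ to a chart $\beta$ to which it is $\rho$-close, and set
\[
H_i=\{h\in U_\beta:\ (B_{Q_i}-B_\beta)(h,\cdot)=0\}.
\]
This subspace has codimension at most $\rho$ in $U_\beta$, so $\dim H_i\ge K$. Suppose that $Q_j$ is assigned to $\gamma$. All the forms are symmetric, so $B_{Q_i}-B_{Q_j}$ agrees with $B_\beta-B_\gamma$ on $H_i\times H_j$. Its rank there is $0$ if $\beta=\gamma$ or if the two charts have separation $0$. Otherwise its rank is at least $t-2\rho=K$.
\end{proof}

\subsection{Locally Regular Factors}

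\begin{dfn}[Local regularity]\label{dfn:local}
Let $R\ge1$ and $\rho\ge0$ be integers. A quadratic factor $\cF$ of size $s$ is \emph{$(R,\rho)$-locally regular} if there are charts $(B_\beta,W_\beta)$ and an integer $\Delta\ge0$ such that:
\begin{enumerate}
\item every member of $\cF$ is $\rho$-close to some chart;
\item every $W_\beta$ has codimension at most $R$;
\item each chart has separation less than $R$ from at most $\Delta$ other charts, which we call its \emph{neighbors};
\item $(2\Delta+1)(2\rho+2K)\le R$.
\end{enumerate}
\end{dfn}

Discarding unused charts, we may always assume that there are at most $s$ of them. The definition places no other bound on their number, and the graph of neighbors may be connected.

\begin{theorem}[Uncertainty for locally regular factors]\label{thm:local}
If $\cF$ is $(R,\rho)$-locally regular, then every $f\in V(\cF)$ satisfies $\norm f_\infty^2\le2p^{5R}\norm f_2^2$.
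\end{theorem}

\section{Constructing a Gapped System}\label{sec:construct}

We will use the following estimate twice.

\begin{lemma}[Random vectors preserve rank]\label{lem:random}
Let $D$ be a bilinear form of rank at least $t$ on $U\times U'$. Choose $u_1,\dots,u_{t+K}\in U$ and $u'_1,\dots,u'_{t+K}\in U'$ independently and uniformly. Then the matrix $\big(D(u_a,u'_b)\big)_{a,b}$ has rank at least $t$ with probability at least $1-2p^{-K}$.
\end{lemma}

\begin{proof}
A uniformly random $t\times(t+K)$ matrix has dependent rows with probability at most $p^t\cdot p^{-(t+K)}=p^{-K}$.

Choose $v_1,\dots,v_t\in U'$ such that the functionals $D(\cdot,v_c)$ on $U$ are independent. The matrix $\big(D(u_a,v_c)\big)_{c,a}$ is uniform. Hence, except with probability $p^{-K}$, some $t$ of the functionals $D(u_a,\cdot)$ on $U'$ are independent. Conditioned on the $u_a$, the corresponding $t$ rows of $\big(D(u_a,u'_b)\big)$ form a uniform matrix. They are independent except with probability $p^{-K}$.
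\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $m\le s$ charts as in Definition~\ref{dfn:local}. Set
\[
t=2\rho+K,\qquad k=t+K,\qquad N=4R+2K .
\]
Condition 4 reads $(2\Delta+1)k\le R$, and it implies $N\le5R$. By Proposition~\ref{prop:restrict}, it suffices to show that the polynomials $Q_i\circ L$ have a gapped system for at least half of the linear maps $L:\F^N\to\F^n$.

\medskip\noindent\emph{Step 1: restricting the charts.}
Let $\widetilde B_\beta(y,y')=B_\beta(Ly,Ly')$ and $\widetilde W_\beta=L^{-1}(W_\beta)$. For every $L$, the subspace $\widetilde W_\beta$ has codimension at most $R$ in $\F^N$. Also, each $Q_i\circ L$ is $\rho$-close to one of the charts $(\widetilde B_\beta,\widetilde W_\beta)$. We keep the original neighbor relation. Call $L$ \emph{good} if any two distinct charts that are not neighbors still have separation at least $R$.

Fix such a pair $\beta,\gamma$. Write $\F^N=V_1\oplus V_2$ with both summands of dimension $2R+K$. The restrictions of $L$ to $V_1$ and $V_2$ are independent. Condition on the two induced maps
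\[
V_1\to\F^n/W_\beta\qquad\text{and}\qquad V_2\to\F^n/W_\gamma .
\]
Each has a kernel of dimension at least $R+K$. Choose $R+K$ linearly independent vectors in each kernel. Under the conditioning, their images under $L$ are independent and uniform in $W_\beta$ and $W_\gamma$ respectively. By Lemma~\ref{lem:random}, applied with $R$ in place of $t$, the restricted charts have separation at least $R$ except with probability $2p^{-K}$.

A union bound over the pairs shows that $L$ is good with probability at least $1-s^2p^{-K}\ge3/4$. From now on we fix a good $L$.

\medskip\noindent\emph{Step 2: choosing the subspaces.}
A \emph{configuration} is a choice of vectors $u_{\beta,1},\dots,u_{\beta,k}\in\widetilde W_\beta$ for every chart $\beta$, such that
\begin{equation}\label{eq:commute}
(\widetilde B_\beta-\widetilde B_\gamma)(u_{\beta,a},u_{\gamma,b})=0\qquad\text{for all neighbors $\beta,\gamma$ and all $a,b\in[k]$.}
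\end{equation}
No linear independence is required, so configurations exist. Choose one uniformly at random, and let $U_\beta$ be the span of $u_{\beta,1},\dots,u_{\beta,k}$. By \eqref{eq:commute}, the charts $(\widetilde B_\beta,U_\beta)$ and $(\widetilde B_\gamma,U_\gamma)$ have separation $0$ whenever $\beta$ and $\gamma$ are neighbors.

Given the vectors of the neighbors of $\beta$, define
\[
W'_\beta=\big\{u\in\widetilde W_\beta:\ (\widetilde B_\beta-\widetilde B_\alpha)(u,u_{\alpha,b})=0\ \text{for every neighbor $\alpha$ of $\beta$ and every $b$}\big\}.
\]
This subspace has codimension at most $\Delta k$ in $\widetilde W_\beta$.

Let $\beta\ne\gamma$ be charts that are not neighbors, and condition on the vectors of all the other charts. This determines $W'_\beta$ and $W'_\gamma$. The remaining constraints in \eqref{eq:commute} say exactly that $u_{\beta,a}\in W'_\beta$ and $u_{\gamma,b}\in W'_\gamma$ for all $a$ and $b$. Since the configuration is uniform, these $2k$ vectors are conditionally independent and uniform in their respective subspaces. The form $\widetilde B_\beta-\widetilde B_\gamma$ has rank at least $R-2\Delta k\ge t$ on $W'_\beta\times W'_\gamma$. By Lemma~\ref{lem:random}, it has rank at least $t$ on $U_\beta\times U_\gamma$, except with probability $2p^{-K}$.

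Similarly, condition on the vectors of all charts other than $\beta$. The vectors $u_{\beta,a}$ are then independent and uniform in $W'_\beta$, and
\[
\dim W'_\beta\ge N-R-\Delta k\ge t .
\]
Their first $t$ coordinates in a basis of $W'_\beta$ form a uniform $t\times(t+K)$ matrix. So $\dim U_\beta\ge t$ except with probability $p^{-K}$.

The total probability of failure is at most $m(m-1)p^{-K}+mp^{-K}\le1/4$. Hence some configuration has all the required properties. As $U_\beta\subseteq\widetilde W_\beta$, each $Q_i\circ L$ is $\rho$-close to one of the charts $(\widetilde B_\beta,U_\beta)$. Lemma~\ref{lem:charts} now gives a gapped system.
\end{proof}

\section{Applications to Factors of Low Growth}\label{sec:growth}

\subsection{Growth and Span}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
The assumption $\frac1a+\frac1b>1$ says that $a(b-1)<b$. We can therefore choose $T=T(a,b,A)\ge2$ such that
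\begin{equation}\label{eq:T}
18\,(12A)^a\,T^{a(b-1)}\le T^b .
\end{equation}
Set
\[
C=20AT^b,\qquad r=TK,\qquad R=\lceil AKT^b\rceil,\qquad\rho=2K .
\]
Then $R\le2AKT^b$, so both $r$ and $3R$ are at most $CK$. We show that $\cF$ is $(R,\rho)$-locally regular.

Choose a maximal subset of $\cF$ whose members are at pairwise distance greater than $r$, and call its members \emph{centers}. Every member of $\cF$ is within distance $r$ of a center. For each center $Q$, the span hypothesis gives a subspace $W$ of codimension at most $R$, such that every member within distance $r$ of $Q$ is $\rho$-close to $(B_Q,W)$. These charts satisfy conditions 1 and 2.

The separation of two charts is at least the distance between their centers minus $2R$. So the centers of the neighbors of a chart lie in a ball of radius $3R$. Cover this ball by balls of radius $r/2\ge K$. Each of them contains at most one center. Thus condition 3 holds with
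\[
\Delta=\big\lfloor A(6R/r)^a\big\rfloor,\qquad\text{and}\qquad 1\le\Delta\le A(12A)^a\,T^{a(b-1)} .
\]
Since $2\rho+2K=6K$, inequality \eqref{eq:T} gives
\[
(2\Delta+1)(2\rho+2K)\le18\Delta K\le AKT^b\le R .
\]
This is condition 4. By Theorem~\ref{thm:local} and the bound $p^K\le(ps)^3$,
\[
\norm f_\infty^2\le2(ps)^{30AT^b}\norm f_2^2\le(ps)^{2C}\norm f_2^2 .
\]
The remaining conclusions follow from $\norm f_2^2\le\Pr_x[f(x)\ne0]\cdot\norm f_\infty^2$.
\end{proof}

To deduce Theorem~\ref{thm:growth}, we show by chaining that growth controls span.

\begin{lemma}\label{lem:chain}
Let $a>1$. If $\cF$ has $(A,a)$-growth up to $D$, then it has $(A',a)$-span up to $D$, where $A'=3A/(1-2^{1-a})$.
\end{lemma}

\begin{proof}
Let $X$ be the ball of radius $r$ around $Q_i$, where $K\le r\le D$. Let $J\ge0$ be the largest integer with $2^{-J}r\ge K$.

Set $\mathcal N_0=\{Q_i\}$. For $1\le j\le J$, cover $X$ by at most $A2^{ja}$ balls of radius $2^{-j}r$, each of which meets $X$. Let $\mathcal N_j$ be the set of their centers. Every $Q\in\mathcal N_j$ is within distance $3\cdot2^{-j}r$ of some member of $\mathcal N_{j-1}$. Choose one such member and call it the parent of $Q$.

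Let $W$ be the intersection of the radicals of the forms $B_Q-B_{Q'}$, where $Q$ ranges over $\mathcal N_1,\dots,\mathcal N_J$ and $Q'$ is its parent. The codimension of $W$ is at most
\[
\sum_{j=1}^JA2^{ja}\cdot3\cdot2^{-j}r\le A'\,r\,2^{J(a-1)}\le A'K(r/K)^a .
\]
Following parents back to $Q_i$ shows that $B_Q-B_{Q_i}$ vanishes on $W\times\F^n$ for every $Q\in\mathcal N_J$. Every member of $X$ is within distance $2^{-J}r<2K$ of $\mathcal N_J$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Increasing $a$ weakens the hypothesis, so we may assume that $1<a<2$. By Lemma~\ref{lem:chain}, the factor has both $(A',a)$-growth and $(A',a)$-span in the given range. Since $\frac1a+\frac1a>1$, Theorem~\ref{thm:span} applies.
\end{proof}

\subsection{Perturbed Grids}

\begin{example}\label{ex:grid}
Fix an integer $a\ge1$ and a real number $\lambda>0$. For each $c\in[a]$, let $(q_{c,z})_{z\in\Z}$ be a sequence of quadratic polynomials in which consecutive terms differ by a product of two linear forms. Suppose that
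\[
Q_i=q_{1,z_1(i)}+\dots+q_{a,z_a(i)}+E_i ,
\]
where $z(i)\in\Z^a$ and $E_i$ is any quadratic polynomial with $\rank B_{E_i}\le K/4$. Assume that the grid does not fold back on itself at scale $K$, in the sense that
\[
\norm{z(i)-z(j)}_\infty\le\frac{\dist(Q_i,Q_j)+K}{\lambda}\qquad\text{whenever }\dist(Q_i,Q_j)\le CK .
\]
Here $C$ is the constant of Theorem~\ref{thm:span} for the parameters found below.

For $K\le R\le CK$, the labels $z(j)$ in a ball of radius $R$ lie in a cube of side $4R/\lambda$. On the other hand,
\[
\dist(Q_i,Q_j)\le2a\norm{z(i)-z(j)}_\infty+K/2 ,
\]
so polynomials with labels in a cube of side $r/(4a)$ are within distance $r$ of each other when $r\ge K$. This gives $(A,a)$-growth for some $A=A(a,\lambda)$.

The increments of the $a$ sequences across a cube of side $4r/\lambda$ involve at most $8ar/\lambda$ linear forms. Taking $W$ to be their common kernel gives $(A,1)$-span, after increasing $A$ if necessary.

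Theorem~\ref{thm:span} now shows that a point mass needs $p^{\Omega_{a,\lambda}(n)}/p$ terms of this form. The grid may be exponentially large, and its linear forms may satisfy any dependencies that respect the assumption above.
\end{example}

\section{Arbitrary Factors}\label{sec:global}

For a general factor we have no control over the number of neighbors of a chart. We make all the large groups commute with everything, and merge the small groups until they are separated. This is easiest to describe in symplectic terms.

Equip $\F^N\oplus(\F^N)^*$ with the nondegenerate alternating form
\[
\omega\big((h,\xi),(h',\xi')\big)=\xi(h')-\xi'(h).
\]
A subspace is \emph{isotropic} if $\omega$ vanishes on it. An isotropic subspace has at most half the dimension of the ambient space, and it is \emph{Lagrangian} if equality holds. A symmetric form $B$ defines the Lagrangian $\Lambda_B=\{(h,B(h,\cdot)):h\in\F^N\}$. The pairing of $\Lambda_B$ with $\Lambda_{B'}$ is given by
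\begin{equation}\label{eq:omega}
\omega\big((h,B(h,\cdot)),(h',B'(h',\cdot))\big)=(B-B')(h,h').
\end{equation}

If $F$ is isotropic, then $\omega$ descends to a nondegenerate form on $F^\perp/F$. For a Lagrangian $\Lambda$, let $\Lambda^F$ be the image of $\Lambda\cap F^\perp$ in $F^\perp/F$. It is isotropic and has dimension $N-\dim F$, so it is Lagrangian. If $F\subseteq F'$ are both isotropic, then reducing $\Lambda^F$ further by $F'/F$ gives $\Lambda^{F'}$.

\begin{lemma}\label{lem:merge}
Let $B_1,\dots,B_m$ be symmetric bilinear forms on $\F^N$. Let $t\ge1$ be an integer with $N\ge4t\sqrt m$. There are subspaces $U_1,\dots,U_m$, each of dimension at least $t$, such that any two of the charts $(B_\beta,U_\beta)$ have separation $0$ or at least $t$.
\end{lemma}

\begin{proof}
Write $\Lambda_\beta=\Lambda_{B_\beta}$ and $\ell=\lceil\sqrt m\,\rceil$. We maintain an isotropic subspace $F$, a set of \emph{frozen} indices, and a partition of the other indices into \emph{clusters}. For a cluster $X$, let $M_X=\bigcap_{\beta\in X}\Lambda_\beta^F$. The invariant is
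\begin{equation}\label{eq:inv}
\dim M_X\ge N-\dim F-t(|X|-1).
\end{equation}
Initially $F=0$, no index is frozen, and the clusters are singletons. We repeat the following two operations while one of them applies, giving priority to the first.

\begin{enumerate}
\item \emph{Freeze.} If a cluster $X$ has $|X|\ge\ell$, choose a subspace $E\subseteq M_X$ of dimension $t$. Replace $F$ by the preimage of $E$ in $F^\perp$, and freeze the indices of $X$.
\item \emph{Merge.} If $\omega$ has rank less than $t$ on $M_X\times M_{X'}$ for two distinct clusters, replace them by their union.
\end{enumerate}

Each operation reduces the number of clusters, so the process stops. There are at most $m/\ell\le\sqrt m$ freezes, so $\dim F\le t\sqrt m$ throughout. The priority rule ensures that $|X|-1\le2\ell-2<2\sqrt m$. Hence \eqref{eq:inv} implies $\dim M_X\ge N-3t\sqrt m\ge t$, and the subspace $E$ can always be chosen.

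\medskip\noindent\emph{Merging preserves the invariant.}
Let $M_0$ be the set of vectors in $M_X$ that are orthogonal to $M_{X'}$. It has codimension less than $t$ in $M_X$. The space $M_0+M_{X'}$ is isotropic, so its dimension is at most $N-\dim F$. Therefore
\begin{align*}
\dim(M_X\cap M_{X'})&\ge\dim M_0+\dim M_{X'}-(N-\dim F)\\
&\ge N-\dim F-t\big(|X|+|X'|-1\big).
\end{align*}

\medskip\noindent\emph{Freezing preserves the invariant.}
Let $F'$ be the new isotropic subspace, let $Y$ be a remaining cluster, and fix $\beta\in Y$. The natural map $\Lambda_\beta^F\cap E^\perp\to\Lambda_\beta^{F'}$ is onto. The subspace $M_Y\cap E^\perp$ has codimension at most $t(|Y|-1)$ in its domain. Its image thus has codimension at most $t(|Y|-1)$ in $\Lambda_\beta^{F'}$. This image lies in $\Lambda_\gamma^{F'}$ for every $\gamma\in Y$, which proves \eqref{eq:inv} for $F'$.

\medskip\noindent\emph{The output.}
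Let $F$ now denote the final isotropic subspace. We define a subspace $E_\beta\subseteq\Lambda_\beta$ for every index.

If $\beta$ is frozen, let $E_\beta=\Lambda_\beta\cap F$. When $\beta$ was frozen, every vector of the chosen space $E$ had a representative in $\Lambda_\beta$, and these representatives lie in $F$. So $\dim E_\beta\ge t$.

If $\beta$ belongs to a cluster $X$, let $E_\beta$ be the preimage of $M_X$ in $\Lambda_\beta\cap F^\perp$. It maps onto $M_X$, so again $\dim E_\beta\ge t$.

Every $E_\beta$ lies in $F^\perp$. Hence $\omega$ vanishes on $E_\beta\times E_\gamma$ if either index is frozen. It also vanishes if both indices lie in one cluster $X$, because $M_X$ is isotropic. If they lie in different clusters $X$ and $X'$, the rank of $\omega$ on $E_\beta\times E_\gamma$ equals its rank on $M_X\times M_{X'}$. This is at least $t$, since no merge applies.

Let $U_\beta$ be the projection of $E_\beta$ to $\F^N$. This projection is injective on $\Lambda_\beta$, so the lemma follows from \eqref{eq:omega}.
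\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $t=2\rho+K$ and $N=\lceil4t\sqrt m\,\rceil$. Fix any linear map $L:\F^N\to\F^n$. Pull back the polar forms of the $m$ centers along $L$, and apply Lemma~\ref{lem:merge} to them. Pulling back does not increase rank, so each $Q_i\circ L$ is $\rho$-close to one of the resulting charts. Lemma~\ref{lem:charts} gives a gapped system. The theorem follows from Proposition~\ref{prop:restrict} with $\alpha=1$.
\end{proof}

\begin{remark}
The exponent $2$ has the same source in Theorems~\ref{thm:growth} and~\ref{thm:global}. With $R$ linear constraints available, one chart can absorb about $R/K$ steps of length $K$, and it can be made to commute with about $R/K$ other charts. This accounts for about $(R/K)^2$ balls of radius $K$.

By Proposition~\ref{prop:restrict}, the full conjecture would follow if any $s$ symmetric forms on $\F^N$ had a gapped system once $N$ exceeds a constant multiple of $K$. We do not know whether this is true.
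\end{remark}

\end{document}
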